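# Ensemble independence in random transverse-field Ising and Potts models

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the random transverse-field Ising chain, some disorder averages decay with different powers of the system size according to whether the couplings are independent (canonical ensemble) or obey a global constraint (microcanonical ensemble). Dhar and Young conjectured that this cannot happen in non-integrable models. We prove the conjecture for ferromagnetic quantum Ising and Potts models on every periodic lattice in every dimension, for continuous distributions of couplings that extend down to zero and any finite number of additive constraints. The surface and bulk magnetization exponents agree in the two ensembles, and the finite-size bound $\nu\ge 2/d$ survives the constraints. There is exactly one exception: the Ising chain with constraints that fix $\sum\ln J-\sum\ln h$.

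## I. INTRODUCTION

The couplings of a finite disordered sample may be drawn independently, or they may be conditioned so that certain sums take prescribed values. These are the canonical and microcanonical ensembles of disorder. The usual argument for equivalence of ensembles does not settle whether they give the same finite-size exponents, because the quantities of interest depend on every coupling and their averages can be dominated by rare samples.

We study this question for the $q$-state quantum Potts ferromagnet, $q\ge2$,

$$
\mathcal H=-\sum_{\langle xy\rangle}J_{xy}\,\delta_{\sigma_x\sigma_y}-\sum_x h_x\,|+\rangle\langle+|_x,\qquad |+\rangle=q^{-1/2}\sum_{\sigma=1}^q|\sigma\rangle. \tag{1}
$$

For $q=2$ this is the transverse-field Ising model, up to a factor $1/2$ and a constant. The lattice is any connected, $\mathbb Z^d$-periodic graph in $\mathbb R^d$ with finitely many sites and bonds per unit cell. Ladders and chains with further-neighbor bonds are included.

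Fix $A\ge1$. A sample of size $L$ has at most $AL^d$ sites and contains all sites in some cube of side $L/A$. Each bond leaving it is either deleted or attached to a spin fixed in state 1. The number of couplings is $N\asymp L^d$, where $\asymp$ means that the ratio lies between positive constants. The ground-state magnetization and correlation function are

$$
m_o=\frac{q\langle\delta_{\sigma_o1}\rangle-1}{q-1},\qquad C_{oo'}=\frac{q\langle\delta_{\sigma_o\sigma_{o'}}\rangle-1}{q-1}. \tag{2}
$$

A *monotone observable* is a monotone function of one of these, with values in $[0,1]$. Moments and tail probabilities are averages of such observables.

In the canonical average $[\cdot]^c$ the couplings are independent, with densities $\pi(J)$ and $\rho(h)$. The constrained sums form a vector

$$
S=\sum_{\langle xy\rangle}\phi(J_{xy})+\sum_x\psi(h_x)\in\mathbb R^k,\qquad [\phi]^c=[\psi]^c=0. \tag{3}
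$$

We assume the following.

- (i) The densities $\pi$ and $\rho$ are positive and continuous on intervals $(0,J_0)$ and $(0,h_0)$, possibly infinite, and vanish elsewhere.
- (ii) The functions $\phi$ and $\psi$ are continuously differentiable there, and $J\phi'(J)$ and $h\psi'(h)$ are bounded near zero.
- (iii) Both $|\phi(J)|$ and $|\psi(h)|$ have a finite exponential moment, and some finite sum of independent copies of $\phi(J)+\psi(h)$ has a bounded density.

Examples are rectangular, power-law and log-normal distributions with $\sum\ln J-\sum\ln h$ fixed, and rectangular distributions with $\sum J$ and $\sum h$ fixed.

The microcanonical average $[\cdot]^{mc}$ is the average conditioned on $S\in B$. The shell $B$ is any set of volume $|B|>0$ in the ball $|S|\le K\sqrt N$, where $K\ge1$ is fixed. Our bounds are uniform in $B$. They therefore also hold for a sharp constraint, at almost every value of $S$ in this ball.

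For the critical Ising chain with $\sum\ln J-\sum\ln h$ fixed, Iglói and Rieger [1] found that the mean surface magnetization decays as $1/L$, compared with $L^{-1/2}$ canonically. Dhar and Young [2] attributed this to a vanishing amplitude, and found that the mean end-to-end correlation changes from a power law to a stretched exponential. They conjectured that such differences are absent in non-integrable models. Monthus [3] then derived the microcanonical behavior of the chain analytically.

For classical magnets, equivalence is supported by a renormalization group argument [4] and by simulations [5]. On the other hand, Pázmándi et al. [6] argued that a constraint allows violations of the bound $\nu\ge2/d$ of Chayes et al. [7]. An ensemble-dependent exponent has also been reported recently at an error correction threshold [8]. We know of no earlier proof of equivalence for non-integrable quantum magnets.

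Call the problem *exceptional* if $q=2$, the lattice is the nearest-neighbor chain, and some linear combination of the components of $S$ equals $\sum\ln J-\sum\ln h$ plus a constant. Below, $c$ and $C$ denote positive constants independent of $L$, $B$ and the observable, and $L$ is large.

**Theorem.** *If the problem is not exceptional, the following statements hold.*

1. *Every monotone observable $f$ with $p=[f]^c>0$ satisfies*
$$
(p/2)^C-e^{-cN}\le[f]^{mc}\le Cp\,\{\ln(2/p)\}^{k/2}+Ce^{-cN}. \tag{4}
$$

2. *Fix a site $o$ in the whole lattice or in a half-space with a free surface. Let $m(L)$ be its magnetization when all spins farther than $L$ from $o$ are fixed. Then $\liminf_{L\to\infty}\{-\ln[m(L)]/\ln L\}$ is the same in both ensembles. If the limit exists in one ensemble, it exists in the other. Moreover, for every $x\ge0$,*
$$
[m(L)]^c\asymp L^{-x}\quad\Longleftrightarrow\quad[m(L)]^{mc}\asymp L^{-x}. \tag{5}
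$$

3. *Let $|o-o'|\ge L/A$, and let $m_o(\ell)$ be the magnetization at $o$ with all spins of the sample farther than $\ell$ from $o$ fixed. Suppose the canonical averages obey the usual scaling relation, in the sense that $[m_o(\ell)]^c$ and $[m_{o'}(\ell)]^c$ are at most $C\ell^{-x}$ for $1\le\ell\le L/4A$, and $[C_{oo'}]^c\ge cL^{-2x}$. Then $[C_{oo'}]^{mc}\asymp[C_{oo'}]^c\asymp L^{-2x}$.*

4. *Center a shell of diameter at most 1 at $S=N\delta\,\hat e$, where $\hat e$ is a fixed unit vector. Suppose that some monotone observables $f_L$ satisfy $[f_L]^{mc}\to\Psi(y)$ at $\delta=yL^{-1/\nu}$ for every real $y$, with $\nu>0$ and $\inf\Psi=0<\sup\Psi$. Then $\nu\ge2/d$.*

*In every exceptional problem, statement 2 fails at the critical point.*

In Sec. II we turn one decimation step into a pair of correlation inequalities. In Sec. III we use them to find local changes of the couplings that increase correlations while moving $S$ in any desired direction. Statements 1 and 4 are proved in Sec. IV, statement 2 and the exceptional case in Sec. V, and statement 3 in Sec. VI. Section VII discusses the scope of the result.

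## II. DECIMATION OF A BOND AND A FIELD

Expanding $\mathrm{Tr}\,e^{-\beta\mathcal H}$ gives the continuous-time random-cluster model [9]. Each site carries a periodic time line of length $\beta$. *Bridges* join lines $x$ and $y$ at the points of a Poisson process of rate $J_{xy}$, and *cuts* interrupt line $x$ at rate $h_x/q$. Each configuration is reweighted by $q^{\text{number of clusters}}$. The fixed spins count as a single point $\partial$.

The quantities in Eq. (2) are the limits as $\beta\to\infty$ of a probability $\mathbf P(\mathcal E)$. Here $\mathcal E$ is the event that $(o,0)$ is connected to $\partial$ or to $(o',0)$, respectively.

A function is *increasing* if it does not decrease when a bridge is added or a cut removed. The FKG inequality states that increasing functions are positively correlated [9]. We apply it only to connection events and to functions of the numbers of bridges and cuts. For these it follows from the inequality on finite graphs by discretizing time. It thus remains valid with piecewise constant rates, and after finitely many points are identified or lines severed.

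Raising a bond, lowering a field, or identifying two points multiplies the measure by an increasing function. Each of these operations therefore raises $\mathbf P(\mathcal E)$.

### A. The inequalities

Choose a site $v$ with coordination number $z\ne2$ if there is one, and any site otherwise. Let $u$ be a neighbor of $v$, and let $\mathcal N$ be the set of other neighbors of $u$ or $v$. The *cell* consists of the bonds touching $u$ or $v$ and the fields on $u$, $v$ and $\mathcal N$. The *contracted cell* is obtained by removing $J_{uv}$ and $h_v$ and merging $v$ into $u$, keeping any parallel bonds.

For two assignments of couplings to the cell, contracted or not, write $X\preceq X'$ if replacing $X$ by $X'$ cannot decrease $m_o$ or $C_{oo'}$. This must hold in every sample containing the cell, for all values of the other couplings and all $o,o'$ outside the cell.

Put $\gamma=q^{-1/2}$ and parametrize $r=h_v/J_{uv}$ by $y>0$:

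$$
r=\frac{y(1+\gamma y)}{y+\gamma},\qquad
\kappa_h=\frac{y(y+2\gamma)}{1+2\gamma y+y^2},\qquad
\kappa_J=\frac{1+2\gamma y}{1+2\gamma y+y^2}. \tag{6}
$$

The map $y\mapsto r$ is an increasing bijection of $(0,\infty)$. When $J_{uv}$ and $h_v$ dominate, first-order perturbation theory contracts the cell, multiplying $h_u$ by $\kappa_h$ and the other bonds at $v$ by $\kappa_J$. This is the block transformation of Fernández-Pacheco, which has been applied to Potts and random chains [10]. We need a version that is uniform in the surroundings, however small the correlations or the gap may be.

Let $Y_\eta$ be the contracted cell with all bonds equal to $\epsilon e^{\eta}$ and all fields equal to $\epsilon e^{-\eta}$. Let $X_\eta(J,h)$ be the cell with $J_{uv}=J$ and $h_v=h$ that this rule maps to $Y_\eta$. Thus $h_u=\epsilon e^{-\eta}/\kappa_h$, the other bonds at $v$ equal $\epsilon e^\eta/\kappa_J$, and the remaining couplings are as in $Y_\eta$.

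We shall prove that, for any $J$, $h$, $\eta$ and any $\theta>0$,

$$
Y_{\eta-\theta}\preceq X_\eta(J,h)\preceq Y_{\eta+\theta} \tag{7}
$$

for all sufficiently small $\epsilon$. Passing through $Y_0$, it follows that for any two pairs $(J,h)$ and $(J',h')$, any $\eta>0$, and small enough $\epsilon$,

$$
X_{-\eta}(J,h)\preceq X_\eta(J',h'). \tag{8}
$$

### B. Proof of Eq. (7)

Measure energies in units of $\epsilon$. Then $J_{uv}=\Lambda$ and $h_v=r\Lambda$ with $\Lambda\to\infty$, while the other couplings of the cell stay fixed. Take $\beta\ge2$ to be an integer, and divide the cell into time windows of unit length.

Severing line $v$ at the integer times lowers $\mathbf P(\mathcal E)$. Identifying it with line $u$ at those times raises $\mathbf P(\mathcal E)$. Call the resulting windows *loose* and *tied*. A loose, tied or contracted window meets the rest of the system only in

$$
\mathcal T=(\mathcal N\times[0,1])\cup\{(u,0),(u,1)\}.
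$$

We can therefore exchange windows one at a time. It suffices to show that a single loose or tied window lies between the contracted windows with parameters $\eta\pm\theta$, whatever the exterior.

Let $\omega$ be the set of cuts on $\mathcal N\times[0,1]$. The rest of the window consists of line $u$, line $v$ if present, and the bridges of the cell with their endpoints. It splits into connected pieces, of which $n_0$ do not meet $\mathcal T$. Its *record* $\zeta$ lists the sets in which the pieces meet $\mathcal T$, omitting sets with fewer than two points. Let $\mathcal R$ be the measure on records given by the Poisson processes weighted by $q^{n_0}$. It does not depend on $\omega$.

Now take the exterior together with $\mathcal T$, cut it at $\omega$, and identify each set in $\zeta$ to a point. Let $Z(\omega,\zeta)$ be the partition function of this system and $F(\omega,\zeta)$ the probability of $\mathcal E$ in it. Let $F_*$ be the probability when all of $\mathcal T$ is identified, and put $G=F_*-F\ge0$. Then

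$$
\bar G\equiv F_*-\mathbf P(\mathcal E)=\frac{\langle\int ZG\,d\mathcal R\rangle_\omega}{\langle\int Z\,d\mathcal R\rangle_\omega}, \tag{9}
$$

where $\langle\cdot\rangle_\omega$ is the Poisson average over $\omega$. The number $F_*$ depends only on the exterior.

Write $\mathcal R_\Lambda,\bar G_\Lambda$ for a loose or tied window and $\mathcal R_\eta,\bar G_\eta$ for the contracted one. The Appendix shows that $\|\mathcal R_\Lambda-\mathcal R_\eta\|\to0$ in total variation, after multiplying $\mathcal R_\Lambda$ by a constant that cancels in Eq. (9). The empty record has weight $\mathcal R_\eta(\emptyset)>0$, since it occurs when $u$ has a cut and there are no bridges.

Identifications lower both $Z$ and $G$. Hence each integrand $I=Z$ or $I=ZG$ satisfies $0\le I(\omega,\zeta)\le I(\omega,\emptyset)$, and

$$
\Big|\int I\,d\mathcal R_\Lambda-\int I\,d\mathcal R_\eta\Big|\le\frac{\|\mathcal R_\Lambda-\mathcal R_\eta\|}{\mathcal R_\eta(\emptyset)}\int I\,d\mathcal R_\eta .
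$$

So, uniformly in the exterior,

$$
\bar G_\Lambda=(1+o(1))\,\bar G_\eta. \tag{10}
$$

This error is absorbed by a strict monotonicity estimate, in the spirit of the enhancement arguments of Ref. [11]. Raising $\eta$ by $\theta$ in one contracted window reweights the measure by $D=e^{\theta(n_b-n_c)}$, where $n_b$ and $n_c$ count the bridges and cuts of the window. Let $\mathcal F$ be the event that the window has no cuts and has a bridge on every bond. On $\mathcal F$ all of $\mathcal T$ is connected, so $G=0$.

The function $D'=De^{-\theta 1_{\mathcal F}}$ is still increasing, because adding a bridge or removing a cut multiplies $D$ by $e^\theta$. Also $DG=D'G$. The FKG inequality for $D'$ and $1_{\mathcal E}$ gives

$$
\bar G_{\eta+\theta}=\frac{\mathbf E_\eta(D'G)}{\mathbf E_\eta D}\le\bar G_\eta\frac{\mathbf E_\eta D'}{\mathbf E_\eta D}
=\bar G_\eta\big\{1-(1-e^{-\theta})\mathbf P_{\eta+\theta}(\mathcal F)\big\}. \tag{11}
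$$

Each bridge or cut changes the number of clusters by at most one. Thus $\mathbf P_{\eta+\theta}(\mathcal F)$ is at least the Poisson average of $1_{\mathcal F}q^{-n_b-n_c}$ divided by that of $q^{n_b+n_c}$. This bound is positive and independent of the exterior.

Hence $\bar G_{\eta+\theta}\le(1-c)\bar G_\eta$, and likewise $\bar G_\eta\le(1-c)\bar G_{\eta-\theta}$. By Eq. (10), $\bar G_{\eta+\theta}\le\bar G_\Lambda\le\bar G_{\eta-\theta}$ for large $\Lambda$. Exchanging all the windows and letting $\beta\to\infty$ proves Eq. (7).

## III. CONSERVED SUMS

The value of $\sum\ln J-\sum\ln h$ on $X_\eta(J,h)$ exceeds its value on $Y_\eta$ by $\ln w(r)$, where

$$
w(r)=\frac{\kappa_h}{r\,\kappa_J^{\,z-1}}=\frac{(y+\gamma)(y+2\gamma)}{(1+\gamma y)(1+2\gamma y)}\;\kappa_J^{\,2-z}. \tag{12}
$$

As $y\to0$, $w\to2/q$. As $y\to\infty$, the last fraction tends to $q/2$ and $\kappa_J\to0$. For $q=2$ the fraction is identically 1. Therefore *$w$ is constant if and only if $q=2$ and $z=2$*. By our choice of $v$, this singles out the Ising chain.

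Let $s(X)$ be the contribution of an uncontracted cell, or a group of such cells, to $S$. From now on all couplings lie in the intervals of assumption (i). Suppose that some vector $\alpha\ne0$ satisfies

$$
\alpha\cdot s(X)\le\alpha\cdot s(X')\quad\text{whenever }X\preceq X'. \tag{13}
$$

We claim that the problem is then exceptional.

First apply Eq. (8) with $h'/J'=h/J$. The couplings other than $J_{uv}$ and $h_v$ are small and differ between the two cells by factors $e^{\pm2\eta}$. By (ii) they contribute $O(\eta)$ to the difference in $s$. Let $\epsilon\to0$ and then $\eta\to0$, and repeat with the two pairs exchanged. This shows that $\alpha\cdot\{\phi(J)+\psi(h)\}$ depends only on $h/J$. Therefore

$$
J\,\alpha\cdot\phi'(J)=-h\,\alpha\cdot\psi'(h)\quad\text{for all }J,h.
$$

Both sides equal a constant $c_0$, which is nonzero by (iii). Thus $\alpha\cdot S$ is $c_0(\sum\ln J-\sum\ln h)$ plus a constant.

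Next apply Eq. (8) with arbitrary ratios $r,r'>0$, all of which are allowed by (i). Letting $\eta\to0$ gives $c_0\ln w(r)\le c_0\ln w(r')$. So $w$ is constant, and the claim follows.

Assume now that the problem is not exceptional. We construct a *block*, consisting of a fixed number of disjoint translates of the cell, and two sets $\mathcal A_-$ and $\mathcal A_+$ of block configurations. Every member of $\mathcal A_-$ will be $\preceq$ every member of $\mathcal A_+$, cell by cell. In addition, for some cube $Q\subset\mathbb R^k$, the canonical distribution $\mu$ of a block will satisfy

$$
\mu(\mathcal A_\pm\cap\{s\in E\})\ge c|E|\quad\text{for all Borel }E\subset Q. \tag{14}
$$

Since Eq. (13) fails for every $\alpha\neq0$, the differences $s(X')-s(X)$ with $X\preceq X'$ are not contained in any closed half-space through the origin. By compactness of the unit sphere, the same is true of finitely many of them. These generate $\mathbb R^k$ as a convex cone. Rounding coefficients, every vector is within a fixed distance $R$ of a sum of such differences.

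By (iii), the vectors $\phi'(J)$ and $\psi'(h)$ span $\mathbb R^k$. On $k$ cells, the map $s$ therefore has rank $k$ near some configuration. Take the open set of nearby configurations with all bonds stronger and all fields weaker, and the open set with the opposite inequalities. On these two sets the distribution of $s$ has a density bounded below on balls of some radius $2r_0$, with centers $s_+$ and $s_-$ respectively. For $M$ copies of these $k$ cells, the densities are bounded below on balls of radius $Mr_0$ about $Ms_\pm$.

Choose pairs $X_i\preceq X_i'$ whose differences add up to $M(s_--s_+)$ within distance $R$, and append one cell for each pair. In $\mathcal A_-$, restrict this cell to a small open set of configurations slightly weaker than $X_i$. In $\mathcal A_+$, restrict it to configurations slightly stronger than $X_i'$. If these sets are small enough, the two densities are bounded below on balls of radius $Mr_0-1$ whose centers are at most $R$ apart. For large $M$ the balls overlap, which gives Eq. (14).

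## IV. RELATION BETWEEN THE ENSEMBLES

We write $\Pr$ for canonical probability, and $[f;E]$ for the canonical average of $f$ times the indicator of $E$.

We use the local limit theorem for densities [12]. It states that if independent, identically distributed vectors have finite variance and some finite sum of them has a bounded density, then the density of the normalized sum converges uniformly to a Gaussian. Apply this to the part of $S$ coming from $cN$ bonds and $cN$ fields. The rest of $S$ is independent of this part, and is $O(\sqrt N)$ with probability at least $1/2$. Hence

$$
\Pr(S\in B)\asymp|B|N^{-k/2},\qquad [g]^{mc}\le C[g]^c, \tag{15}
$$

where the second bound holds for any $g\ge0$ that is independent of a set of $cN$ bonds and $cN$ fields. Equation (15) also holds in the exceptional case.

For observables that depend on all the couplings, we move $S$ by exchanging local patterns, a device that goes back to Kesten [13]. Let $f$ be a nondecreasing observable. For a nonincreasing one, interchange $\mathcal A_+$ and $\mathcal A_-$. The sample contains $n\ge cN$ disjoint blocks avoiding $o$ and $o'$.

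Let $Q$ have side $3\tau$, and let $Q_0$ be the concentric cube of side $\tau$. By Eq. (14) there are probability measures $\mu_\pm\le C\mu$ on $\mathcal A_\pm$ such that $s$ is uniform on $Q_0$ under $\mu_-$ and uniform on $Q$ under $\mu_+$. For $|\xi|_\infty\le\tau$, let $\mu_\xi$ be $\mu_+$ conditioned on $s\in Q_0+\xi$, so that $\mu_+\ge3^{-k}\mu_\xi$. We can couple $\mu_-$ and $\mu_\xi$ so that $s$ changes by exactly $\xi$. This change cannot decrease $f$.

Write $\mu$ as a mixture of $\mu_-$, $\mu_+$, the $2k$ measures $\mu_{\pm\tau\hat e_j}$ along the coordinate axes, and a remainder. Give each of the first $2k+2$ components the same small weight $p_0$. Label each block by its component, and let $T$ be the vector of these $2k+2$ label counts minus their means $p_0n$.

Let $1\le t\le c\sqrt N$ and $|\xi|\le2t\sqrt N$. Write $\xi=\xi_0+\xi_1+\dots+\xi_l$, where $|\xi_0|_\infty\le\tau$, each other $\xi_i$ is one of the vectors $\pm\tau\hat e_j$, and $l\le C|\xi|$. Start from counts with $|T|\le t\sqrt N$. Choose $l+1$ of the blocks labeled "$-$" uniformly at random, relabel them $+,\xi_1,\dots,\xi_l$, and resample them. The result has the canonical distribution conditioned on the new counts $T'$. Using $\mu_+\ge3^{-k}\mu_{\xi_0}$ and the couplings just described, we obtain for every Borel set $E$

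$$
[f\,1_{S\in E+\xi}\mid T']^c\ge3^{-k}[f\,1_{S\in E}\mid T]^c .
$$

Each relabeling multiplies the multinomial probability of the counts by at least

$$
\frac{p_0n-Ct\sqrt N}{p_0n+Ct\sqrt N}\ge e^{-C't/\sqrt N}.
$$

The map $T\mapsto T'$ is a translation and so is injective. Summing over $T$ gives

$$
[f;\,S\in E+\xi]\ge c\,e^{-Ct|\xi|/\sqrt N}\,[f;\,S\in E,\ |T|\le t\sqrt N]. \tag{16}
$$

Put $W=(S,T)$. This is a sum of independent centered terms, one for each block and each remaining coupling, with uniformly bounded exponential moments. By Bernstein's inequality, a sum $W'$ of at most $n'$ of these terms obeys

$$
\Pr\big(|W'|>C(\sqrt{n'a}+a)\big)\le e^{-a},\qquad a\ge1. \tag{17}
$$

For the lower bound, take $t\ge K$ and $E=B-\xi$ in Eq. (16), and integrate over $|\xi|\le2t\sqrt N$. When $|S|\le t\sqrt N$, the set of these $\xi$ with $S+\xi\in B$ has volume $|B|$. With Eq. (15), this gives

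$$
[f]^{mc}\ge e^{-Ct^2}[f;\,|W|\le t\sqrt N],\qquad K\le t\le c\sqrt N. \tag{18}
$$

If $p\ge e^{-cN}$, choose $t=C\sqrt{\ln(2/p)}$. By Eq. (17) the last average is at least $p/2$, and the lower bound in Eq. (4) follows. For smaller $p$ that bound is trivial.

For the upper bound, take $E=B$ and integrate Eq. (16) over $|\xi|\le\sqrt N/t$. The integral of the left side is at most $p|B|$. With Eq. (15) we find

$$
[f]^{mc}\le Ct^kp+\Pr\big(|T|>t\sqrt N\,\big|\,S\in B\big).
$$

Split $T$ into the contributions of two halves of the blocks. Equations (15) and (17) apply to each half, so the last term is at most $Ce^{-ct^2}$. Choosing $t=\min\{C\sqrt{\ln(2/p)},\,c\sqrt N\}$ completes the proof of statement 1.

To prove statement 4, suppose that $\nu<2/d$. Then $N\delta=o(\sqrt N)$ for each fixed $y$, so Eq. (4) applies for large $L$ with $K=1$ and constants independent of $y$. Its upper bound is at most $C\sqrt p+o(1)$. Using the upper bound at $y$ and the lower bound at $y'$ gives $\Psi(y')\ge c\,\Psi(y)^C$ for all $y$ and $y'$. This contradicts $\inf\Psi=0<\sup\Psi$.

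## V. SURFACE AND BULK MAGNETIZATION

The lower bound in Eq. (4) loses a power of $p$. To recover it, we show that the samples dominating the average have $W=O(\sqrt N)$.

Let $f$ be a monotone observable with $p=[f]^c\ge\exp(-N^{1/4})$. Suppose that $f\le g_j\le1$ for $j\ge1$, where $g_j$ depends only on a set $\mathcal V_j$ of at most $C2^{-j}N$ couplings, and $\mathcal V_1\supset\mathcal V_2\supset\cdots$. We claim that

$$
[f]^{mc}\ge c\,p\,e^{-C\Xi},\qquad \Xi=\sum_{j\ge1}2^{-j/2}R_j,\qquad R_j=\ln\frac{[g_j]^c}{p}. \tag{19}
$$

Let $\mathcal V_0$ contain all the couplings. Write $W=\sum_jW_j$, where $W_j$ collects the terms whose couplings meet $\mathcal V_{j-1}$ but not $\mathcal V_j$. It has at most $C2^{-j}N$ terms, vanishes for $j>C\ln N$, and is independent of $g_j$. Set

$$
a_j=C\big\{\sqrt{2^{-j}N(R_j+j)}+R_j+j\big\}.
$$

By Eq. (17),

$$
[f;\,|W_j|>a_j]\le[g_j]^c\Pr(|W_j|>a_j)\le2^{-j-1}p .
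$$

Since $0\le R_j\le N^{1/4}$, the Cauchy–Schwarz inequality gives $\sum_{j\le C\ln N}a_j\le t\sqrt N$ with $t=C\sqrt{1+\Xi}=O(N^{1/8})$. Thus $[f;|W|\le t\sqrt N]\ge p/2$, and Eq. (18) proves Eq. (19).

Now take $f=m(L)$, and write $M_L$ and $M_L'$ for its canonical and microcanonical averages. Fixing a spin amounts to setting its field to zero and identifying its line with $\partial$. Hence $m(L)\le m(\ell)$ for $\ell\le L$. With the convention $m(\ell)=1$ for $\ell<1$, we may take $g_j=m(L/2^j)$. Equations (15) and (19) give

$$
c\,M_L\,e^{-C\Xi_L}\le M_L'\le C\,M_{L/2},\qquad \Xi_L=\sum_{j\ge1}2^{-j/2}\ln\frac{M_{L/2^j}}{M_L}. \tag{20}
$$

The upper bound always holds. The lower bound holds when $M_L\ge\exp(-N^{1/4})$.

We first compare the lower limits in statement 2. The upper bound shows that the microcanonical one is at least the canonical one. For the converse, fix $a$ and let $L$ be a large size with $M_L\ge L^{-a}$. Telescoping gives

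$$
\sum_{i\ge0}\Xi_{L/2^i}\le\sum_{j\ge1}j2^{-j/2}\ln(1/M_L)\le Ca\ln L .
$$

So for some $i\le\sqrt{\ln L}$, the size $L'=L/2^i=L^{1-o(1)}$ has $\Xi_{L'}\le Ca\sqrt{\ln L}$. Since $M_{L'}\ge M_L$, Eq. (20) gives $M'_{L'}\ge L^{-a-o(1)}$. The two lower limits are therefore equal, whether finite or infinite.

Suppose next that $-\ln M_L/\ln L$ has a finite limit. Then $\Xi_L/\ln L\to0$ by dominated convergence, and Eq. (20) gives the same limit for $M_L'$. If instead the microcanonical limit exists, the upper bound in Eq. (20) shows that the canonical upper limit cannot exceed it. Equality of the lower limits then gives convergence.

Finally, if $M_L\asymp L^{-x}$, then $\Xi_L$ is bounded and $M_L'\asymp L^{-x}$. Conversely, if $M_L'\asymp L^{-x}$, the upper bound gives $M_L\ge cL^{-x}$. Consider $b_i=2^{ix}M_{2^i}$ for integer $i$. Whenever $b_i$ exceeds all earlier terms, $R_j\le jx\ln2$ at $L=2^i$. Then $\Xi_L\le C$, and Eq. (20) gives $b_i\le C$. The sequence is therefore bounded, and monotonicity gives $M_L\le CL^{-x}$ for all $L$. This proves statement 2.

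In the exceptional case, take a half-chain at its critical point $[\ln J]^c=[\ln h]^c$, with $n\asymp L$ unfixed spins. Its surface magnetization is [1,14]

$$
m=\Big(\sum_{i=0}^ne^{2U_i}\Big)^{-1/2},\qquad U_i=\sum_{j=1}^i\ln\frac{h_j}{J_j}.
$$

For this centered random walk, Kozlov's estimates [15] are $[m^2]^c\asymp n^{-1/2}$ and $\Pr(\max_{i\le n}U_i\le a)\le C(1+a)n^{-1/2}$ for $a\ge0$. Since $m^2\le m\le e^{-\max_i U_i}$, they give $M_L\asymp L^{-1/2}$.

If $B$ lies in the unit ball, the constraint implies $|U_n|\le C$, so

$$
m\le C\exp\Big\{-\tfrac12\max_{i\le n/3}U_i-\tfrac12\max_{i\ge2n/3}(U_i-U_n)\Big\}.
$$

The two maxima are canonically independent, and neither involves the middle third of the chain. Equation (15) and Kozlov's bound give $M_L'\le C/L$. The discrepancy found in Refs. [1–3] thus occurs in every exceptional problem.

## VI. END-TO-END CORRELATIONS

Fix all spins farther than $\ell\le L/4A$ from both $o$ and $o'$. This raises $C_{oo'}$ and decouples the two neighborhoods, so

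$$
C_{oo'}\le m_o(\ell)\,m_{o'}(\ell). \tag{21}
$$

Let $g_j$ be the right side at $\ell=2^{-j}L/4A$, with $g_j=1$ when $\ell<1$. Its two factors are canonically independent. The hypotheses of statement 3 therefore give $[g_j]^c\le C\,2^{2jx}L^{-2x}$ and $R_j\le C(1+j)$. Thus $\Xi$ is bounded, and Eq. (19) gives $[C_{oo'}]^{mc}\ge cL^{-2x}$. Applying Eqs. (21) and (15) to $g_1$ gives the upper bound $CL^{-2x}$ in both ensembles. This proves statement 3 and completes the proof of the theorem.

Without the scaling relation, Eq. (4) still shows that the mean correlation is bounded below by a power of $1/L$ in one ensemble if and only if it is in the other. The change from a power law to a stretched exponential seen in Ref. [2] cannot occur in a non-exceptional problem.

## VII. DISCUSSION

We have determined when additive constraints on the disorder can change the magnetization exponents of a quantum Ising or Potts ferromagnet. A change requires a constrained sum that is conserved under decimation. By Sec. III, the only such sum is $\sum\ln J-\sum\ln h$ in the Ising chain.

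Conservation fails on other lattices because a site with $z\ne2$ renormalizes the wrong number of bonds. In Potts chains it fails because of a factor that tends to $2/q$, the prefactor in the strong-disorder recursion of Senthil and Majumdar [16]. That prefactor is irrelevant at their fixed point, but it is enough to remove the ensemble dependence.

Integrability alone does not produce the effect. The critical Ising chain with rectangular distributions and with $\sum J$ and $\sum h$ fixed is not exceptional. By Eq. (5) its mean surface magnetization is of order $L^{-1/2}$, as in the canonical ensemble.

The apparent length $1/\delta$ of the constrained Ising chain also disappears in non-exceptional problems. Our bounds are uniform in $B$, so a canonical power law $M_L\asymp L^{-x}$ persists microcanonically throughout $|\delta|\le KN^{-1/2}$.

The theorem compares exponents without computing them, and statement 3 assumes the canonical scaling relation. Assumption (i) excludes binary disorder. We have defined the microcanonical ensemble by conditioning, so the theorem does not cover the rescaling of all fields used in part of Ref. [2], or the sample-dependent critical points of Ref. [6].

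## APPENDIX

Here we prove the convergence of records used in Eq. (10). Call the $uv$ bridges and the cuts on $v$ *fast* events. Call the cuts on $u$ and the bridges to $\mathcal N$ *slow* events. The slow rates do not depend on $\Lambda$.

Let $n_f$ be the value of $n_0$ when the slow events are omitted. Normalize the fast Poisson process, weighted by $q^{n_f}$, to a probability measure. The remaining weight $q^{n_0-n_f}$ is at most $q^n$ when there are $n$ slow events, and $q^n$ is integrable. By dominated convergence we may fix the slow events, at times $0<t_1<\dots<t_n<1$.

With the slow events omitted, line $u$ is uncut and acts as a spin fixed in state 1. Summing over the fast events in an interval of length $\tau$ gives, up to a scalar, $e^{\Lambda\tau\mathsf K}$, where

$$
\mathsf K=O_b+O_c,\qquad O_b=|1\rangle\langle1|,\qquad O_c=r|+\rangle\langle+| .
$$

Each factor $O_b$ in the expansion represents a bridge, and each $O_c$ a cut. The vectors at the ends of the window are $|1\rangle$ if it is tied and $|+\rangle$ if it is loose.

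The normalized Perron vector of $\mathsf K$ is $|\Omega\rangle=a|1\rangle+b|+\rangle$. Since $\langle1|+\rangle=\gamma$, the eigenvalue equations and the normalization are

$$
\lambda a=a+\gamma b,\qquad\lambda b=r(b+\gamma a),\qquad a^2+2\gamma ab+b^2=1 .
$$

With $y=b/a$ they give $\lambda=1+\gamma y>1$ and the value of $r$ in Eq. (6), together with

$$
\kappa_h=1-a^2,\qquad\kappa_J=1-b^2. \tag{A1}
$$

The sum over histories in an interval with first event $O$ and last event $O'$ is $e^{\Lambda\tau\lambda}\{\lambda^{-2}O'|\Omega\rangle\langle\Omega|O+o(1)\}$. Also $O_b|\Omega\rangle=\lambda a|1\rangle$ and $O_c|\Omega\rangle=\lambda b|+\rangle$. Multiply these expressions over the intervals between $0,t_1,\dots,t_n,1$. In the limit, the types of the two fast events adjacent to $t_i$ are independent for different $i$. Both are bridges with probability $a^2$, and both are cuts with probability $b^2$.

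Histories with no cut in an interval contribute only $O(e^{\Lambda\tau})$. So with probability tending to one, every interval contains a fast cut. Each $t_i$ then lies in its own segment of line $v$, and this segment does not reach the ends of the window. The slow events act as follows.

1. A cut on $u$ is bypassed through $v$ exactly when both adjacent fast events are bridges. It then changes neither the record nor $n_0$. Otherwise it acts as a cut of the contracted window.
2. A bridge from $v$ to $\mathcal N$ fails to reach $u$ exactly when both adjacent fast events are cuts. It then leaves the record unchanged and lowers $n_0$ by one. Otherwise it acts as a bridge from $u$ at the same time.
3. A bridge from $u$ to $\mathcal N$ always acts as a bridge of the contracted window.

Consequently the record is that of the contracted window containing the effective events. The weight $q^{n_0-n_f}$ equals the weight of that window, times $1/q$ for each failed bridge.

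In the limit, the slow Poisson processes are thinned independently, with retention probabilities given by Eq. (A1). The retained events have exactly the rates of $Y_\eta$. The failed bridges form an independent Poisson process, so their weights contribute only a constant factor. For fixed slow events there are finitely many possible outcomes, and the probability of each converges. The convergence therefore holds in total variation, as required.
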